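\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand*\mr{\mathbb{R}}
\newcommand*\mn{\mathbb{N}}
\newcommand*\al{\alpha}
\newcommand*\ve{\varepsilon}
\newcommand*\lfun{\varphi^{\alpha}_n}
\newcommand*\lfunk{\varphi^{\alpha}_k}
\newcommand*\PhN{\Phi^{\alpha}_N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[An elementary proof of Hardy's inequality]
{An elementary proof of Hardy's inequality for Laguerre expansions of Hermite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plewa's Hardy inequality for Laguerre expansions of Hermite type, with the exponent $3d/4$ and $\al\in(\{-1/2\}\cup[1/2,\infty))^d$, is deduced from one integration by parts in the Laguerre differential equation. The proof uses no heat kernel, no Bessel functions and no asymptotics of Laguerre functions. Short additional arguments give the range $\al\in[-1/2,\infty)^d$ and the sharp $L^1$ counterpart.
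\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Hardy and Littlewood bounds the sum $\sum_{k\in\mathbb{Z}}|\hat f(k)|/(|k|+1)$ by a multiple of the norm of $f$ in the real Hardy space of the circle. Kanjin \cite{Kanjin1} began the study of such inequalities for Hermite and Laguerre coefficients. For the Hermite functions on $\mr^d$ the right power in the denominator is $3d/4$. It was reached by Radha and Thangavelu \cite{RadhaThangavelu} for $d\geq2$, and by Li, Yu and Shi \cite{LiYuShi} for $d=1$.

For the Laguerre functions of Hermite type $\lfun$, Plewa \cite[Theorem~4.2]{Plewa1} proved that
\begin{equation}\label{hardy}
\sum_{n\in\mn^d}\frac{|\langle f,\lfun\rangle|}{(|n|+1)^{3d/4}}\lesssim\|f\|_{H^1(\mr^d_+)}
\end{equation}
whenever $\al\in(\{-1/2\}\cup[1/2,\infty))^d$. In \cite{Plewa2} he extended this to $\al\in[-1/2,\infty)^d$ and showed that the exponent is optimal. General forms of his method are given in \cite{Plewa3,Plewa4}. These proofs rest on smoothness estimates for the kernel $\sum_n r^{|n|}\lfun(x)\lfun(y)$. In \cite{Plewa1,Plewa2} the estimates are obtained region by region, from the explicit formula for the kernel, bounds for modified Bessel functions and their ratios, and the Askey--Wainger--Muckenhoupt bounds for Laguerre functions. For the Hermite system Chen and Xiao \cite{ChenXiao} found a short argument, which depends on two atomic decomposition theorems and a duality theorem for Hardy spaces adapted to the Hermite operator.

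The purpose of this note is to prove \eqref{hardy} from the orthonormality of the Laguerre functions, their differential equation, and the classical atomic decomposition of $H^1(\mr^d)$; see Theorem~\ref{main_thm}. We work with finite sums, and in place of a pointwise bound for a derivative of the kernel we ask only for H\"older continuity of order $1/2$. In one variable this follows from an $L^2$ bound for the derivative, which the differential equation gives at once.

The overall scheme is not new. Using the cancellation of an atom at low frequencies and its $L^2$ norm at high frequencies is standard; compare \cite{ColzaniTravaglini,RadhaThangavelu,LiYuShi,Plewa1}, and \cite{ChenXiao} for the dyadic form used here. The reduction to one variable is as in \cite{Plewa1}, and the sufficiency of a H\"older condition on a kernel appears in \cite[Theorem~2.2]{Plewa3}. Lemma~\ref{bernstein} is an instance of the familiar $L^2$ Bernstein inequality for Schr\"odinger operators (see \cite{ImekrazOuhabaz} for $L^p$ versions), and the duality step in Proposition~\ref{one_dim} is the usual extremal description of the Christoffel function. Our contribution is the observation that these elementary facts can replace all of the special function estimates.

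Among the values $\al\geq-1/2$, those in $\{-1/2\}\cup[1/2,\infty)$ are exactly the ones for which the potential in the differential equation is nonnegative. Once Theorem~\ref{main_thm} is proved, we treat the other values by a variant of the same argument and recover the inequality of \cite{Plewa2}. The last section contains a short proof of the $L^1$ theorem \cite[Theorem~5.1]{Plewa1}. Neither supplement is needed for Theorem~\ref{main_thm}.

\subsection*{Notation}
We put $\mn=\{0,1,\ldots\}$, $\mr_+=(0,\infty)$, and $|n|=n_1+\ldots+n_d$ for $n\in\mn^d$. The letter $N$ stands for a positive integer, and $Q_N=\{0,\ldots,N-1\}^d$. By $\|\cdot\|$ we mean the Euclidean norm of a vector indexed by $Q_N$, and by $\|\cdot\|_2$ the norm of $L^2(\mr_+)$. Constants implicit in $\lesssim$ depend only on $d$ and $\al$, and in Section~\ref{section_L1} also on $\ve$.

\section{Preliminaries}

For $\al\geq-1/2$ and $k\in\mn$ let
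$$\lfunk(u)=\Big(\frac{2\,k!}{\Gamma(k+\al+1)}\Big)^{1/2}L_k^{\al}(u^2)\,u^{\al+1/2}e^{-u^2/2},\qquad u>0,$$
where $L_k^\al$ is the Laguerre polynomial. These functions are orthonormal in $L^2(\mr_+)$ and satisfy
\begin{equation}\label{ode}
-(\lfunk)''+V\lfunk=(4k+2\al+2)\lfunk,\qquad V(u)=u^2+\frac{\al^2-1/4}{u^2};
\end{equation}
see \cite[(5.1.1), (5.1.2)]{Szego}. We extend them to bounded, continuous, even functions on $\mr$. For $\al\in[-1/2,\infty)^d$ and $n\in\mn^d$ we set
$$\lfun(x)=\prod_{i=1}^d\varphi^{\al_i}_{n_i}(x_i),\qquad \langle f,\lfun\rangle=\int_{\mr^d}f(x)\lfun(x)\,dx,\qquad f\in L^1(\mr^d).$$
The system $\{2^{-d/2}\lfun\}_{n\in\mn^d}$ is then orthonormal in $L^2(\mr^d)$.

A function $f\in L^1(\mr^d_+)$ is identified with its extension by zero, so that $\langle f,\lfun\rangle$ is its usual Laguerre coefficient. As in \cite{Plewa1}, $f$ belongs to $H^1(\mr^d_+)$ if this extension belongs to the real Hardy space $H^1(\mr^d)$, and the norm is inherited from $H^1(\mr^d)$.

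An \emph{atom} is a measurable function $a$ supported in a ball $B\subset\mr^d$, with $|a|\leq|B|^{-1}$ and $\int a=0$. The only fact about Hardy spaces that we use is the theorem of Coifman and Latter (see \cite[Chapter~III, \S2]{Stein}): for every $f\in H^1(\mr^d)$ there are atoms $a_j$ and scalars $\lambda_j$ such that
\begin{equation}\label{atomic}
f=\sum_j\lambda_ja_j\quad\text{in }L^1(\mr^d),\qquad\sum_j|\lambda_j|\lesssim\|f\|_{H^1(\mr^d)}.
\end{equation}

Finally, we define the vector-valued function
$$\PhN(x)=\big(\lfun(x)\big)_{n\in Q_N},\qquad x\in\mr^d.$$
It is the kernel of the map $f\mapsto(\langle f,\lfun\rangle)_{n\in Q_N}$, and we write
$$S_N(f)=\Big(\sum_{n\in Q_N}|\langle f,\lfun\rangle|^2\Big)^{1/2}=\Big\|\int_{\mr^d}f(x)\PhN(x)\,dx\Big\|.$$

\section{One-dimensional kernel estimates}

Until Corollary~\ref{multi_dim} we take $d=1$ and consider functions of the form
\begin{equation}\label{def_g}
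g=\sum_{k<N}c_k\lfunk,\qquad c_k\in\mr,\qquad \|g\|_2^2=\sum_{k<N}c_k^2=1.
\end{equation}

\begin{lm}\label{bernstein}
If $\al\in\{-1/2\}\cup[1/2,\infty)$ and $g$ is as in \eqref{def_g}, then $\|g'\|_2\lesssim\sqrt N$.
\end{lm}

\begin{proof}
By \eqref{ode} and orthonormality,
\begin{equation}\label{energy}
\int_0^\infty(-g''+Vg)\,g\,du=\sum_{k<N}(4k+2\al+2)c_k^2\lesssim N.
\end{equation}
On $\mr_+$ we have $g(u)=u^{\al+1/2}p(u^2)e^{-u^2/2}$ with a polynomial $p$. Hence $gg'$ tends to zero at infinity. It also tends to zero at the origin, being $O(u^{2\al})$ for $\al\geq1/2$ and $O(u)$ for $\al=-1/2$. Integration by parts thus turns the left side of \eqref{energy} into $\int_0^\infty\big((g')^2+Vg^2\big)\,du$. Since $\al^2\geq1/4$, we have $V\geq0$, and the lemma follows.
\end{proof}

\begin{prop}\label{one_dim}
Let $\al\in\{-1/2\}\cup[1/2,\infty)$ and $\delta=1/2$. For all $N\geq1$ and $u,v\in\mr$,
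\begin{equation}\label{est_1}
\|\PhN(u)\|\lesssim N^{1/4},\qquad\|\PhN(u)-\PhN(v)\|\lesssim N^{1/4}\big(\sqrt N\,|u-v|\big)^{\delta}.
\end{equation}
\end{prop}

\begin{proof}
As $\PhN$ is even and $\big||u|-|v|\big|\leq|u-v|$, we may assume that $u,v\geq0$. For $g$ as in \eqref{def_g}, the Cauchy--Schwarz inequality and Lemma~\ref{bernstein} give
\begin{gather*}
g(u)^2=-2\int_u^\infty g(t)g'(t)\,dt\leq2\|g\|_2\|g'\|_2\lesssim\sqrt N,\\
|g(u)-g(v)|\leq\|g'\|_2\,|u-v|^{1/2}\lesssim\sqrt N\,|u-v|^{1/2}.
\end{gather*}
Now $g(u)$ is the scalar product of $\PhN(u)$ with the unit vector $c=(c_k)_{k<N}$. Taking the supremum over $c$ yields \eqref{est_1}.
\end{proof}

\begin{cor}\label{multi_dim}
Let $\al\in(\{-1/2\}\cup[1/2,\infty))^d$ and $\delta=1/2$. For all $N\geq1$ and $x,y\in\mr^d$,
\begin{equation}\label{est_d}
\|\PhN(x)\|\lesssim N^{d/4},\qquad\|\PhN(x)-\PhN(y)\|\lesssim N^{d/4}\big(\sqrt N\,|x-y|\big)^{\delta}.
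\end{equation}
\end{cor}

\begin{proof}
We have $\|\PhN(x)\|=\prod_i\|\Phi_N^{\al_i}(x_i)\|$. If $x$ and $y$ differ only in the $j$-th coordinate, then likewise
$$\|\PhN(x)-\PhN(y)\|=\|\Phi_N^{\al_j}(x_j)-\Phi_N^{\al_j}(y_j)\|\prod_{i\neq j}\|\Phi_N^{\al_i}(x_i)\|.$$
Apply \eqref{est_1} to each factor. For general $x$ and $y$, change one coordinate at a time.
\end{proof}

\section{Main results}

\begin{prop}\label{prop_atoms}
If $\al\in(\{-1/2\}\cup[1/2,\infty))^d$, then every atom $a$ satisfies
$$\sum_{n\in\mn^d}\frac{|\langle a,\lfun\rangle|}{(|n|+1)^{3d/4}}\lesssim1.$$
\end{prop}

\begin{proof}
Divide $\mn^d$ into the blocks $\{n\colon N/2<|n|+1\leq N\}$, $N=1,2,4,\ldots$ Each block lies in the corresponding $Q_N$, which has $N^d$ elements. By the Cauchy--Schwarz inequality, for $f\in L^1(\mr^d)$ and $E>0$,
\begin{equation}\label{dyadic}
\sum_{n\in\mn^d}\frac{|\langle f,\lfun\rangle|}{(|n|+1)^{E}}\leq2^E\sum_{N=1,2,4,\ldots}N^{d/2-E}S_N(f).
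\end{equation}

Let the ball $B$ associated with $a$ have center $y$ and radius $\rho$. Bessel's inequality gives
$$S_N(a)\leq2^{d/2}\|a\|_{L^2(\mr^d)}\lesssim\rho^{-d/2}.$$
Since $\int a=0$ and $\int|a|\leq1$, we also get from \eqref{est_d}
$$S_N(a)=\Big\|\int_Ba(x)\big(\PhN(x)-\PhN(y)\big)\,dx\Big\|\lesssim N^{d/4}(\rho\sqrt N)^{\delta}.$$
For $f=a$ and $E=3d/4$, the right side of \eqref{dyadic} is therefore at most a constant times
$$\sum_{N=1,2,4,\ldots}\min\big\{(\rho\sqrt N)^{\delta},\,(\rho\sqrt N)^{-d/2}\big\}\leq\frac1{1-2^{-\delta/2}}+\frac1{1-2^{-d/4}}.$$
Here we summed two geometric series, one over $\rho\sqrt N\leq1$ and one over $\rho\sqrt N>1$.
\end{proof}

\begin{thm}\label{main_thm}
For $d\geq1$, $\al\in(\{-1/2\}\cup[1/2,\infty))^d$ and all $f\in H^1(\mr^d_+)$,
$$\sum_{n\in\mn^d}\frac{|\langle f,\lfun\rangle|}{(|n|+1)^{3d/4}}\lesssim\|f\|_{H^1(\mr^d_+)}.$$
\end{thm}

\begin{proof}
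Decompose $f$, extended by zero, as in \eqref{atomic}. The series converges in $L^1(\mr^d)$ and $\lfun$ is bounded, so $\langle f,\lfun\rangle=\sum_j\lambda_j\langle a_j,\lfun\rangle$ for each $n$. Interchanging two sums of nonnegative terms and using Proposition~\ref{prop_atoms}, we conclude that
\[
\sum_{n\in\mn^d}\frac{|\langle f,\lfun\rangle|}{(|n|+1)^{3d/4}}\leq\sum_j|\lambda_j|\sum_{n\in\mn^d}\frac{|\langle a_j,\lfun\rangle|}{(|n|+1)^{3d/4}}\lesssim\sum_j|\lambda_j|\lesssim\|f\|_{H^1(\mr^d_+)}.\qedhere
\]
\end{proof}

This completes the proof of the main theorem, and we turn to the first supplement. For $|\al|<1/2$ the potential $V$ is negative near the origin. The remedy is to replace $d/du$ by the operator $D$ below; $D+u$ is the usual Laguerre derivative, as in \cite{NowakStempak}.

\begin{prop}\label{remaining}
For $d=1$ and $\al\in(-1/2,1/2)$, the estimates \eqref{est_1} hold with $\delta=(2\al+1)/4$.
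\end{prop}

\begin{proof}
Put $\beta=\al+1/2$, so that $\delta=\beta/2\in(0,1/2)$. For $g$ as in \eqref{def_g} and $u>0$ let
$$Dg=g'-\frac{\beta}{u}\,g=u^\beta(u^{-\beta}g)'.$$
Since $\beta(\beta-1)=\al^2-1/4$, differentiation shows that
$$(-g''+Vg)\,g=(Dg)^2+u^2g^2-(g\,Dg)'.$$
The product $g\,Dg$ is $O(u^{2\beta+1})$ at the origin and tends to zero at infinity. Thus \eqref{energy}, which remains valid for the present $\al$, gives $\|Dg\|_2^2\lesssim N$. The rescaled function $h(t)=N^{-1/4}g(t/\sqrt N)$ then satisfies $\|h\|_2=1$ and $\|Dh\|_2\lesssim1$. By evenness and duality, as in Proposition~\ref{one_dim}, it is enough to prove that
$$|h(s)|\lesssim1,\qquad|h(t)-h(s)|\lesssim(t-s)^\delta,\qquad0<s<t.$$

From $(h^2)'=2h\,Dh+2\beta h^2/t\geq2h\,Dh$ we get the first bound:
$$h(s)^2\leq-2\int_s^\infty h\,Dh\,dt\leq 2\|Dh\|_2\lesssim1.$$
It implies the second one when $t-s>1$. For $0<s\leq1$ we have
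$$|h(s)|=\Big|s^\beta h(1)-\int_s^1\Big(\frac st\Big)^\beta Dh(t)\,dt\Big|\leq s^\delta\Big(|h(1)|+\int_0^1t^{-\delta}|Dh(t)|\,dt\Big)\lesssim s^\delta,$$
because $\delta<\beta$ and $t^{-\delta}\in L^2(0,1)$. For $s>1$ the estimate $|h(s)|\lesssim s^\delta$ follows from the first bound. Hence $|h'(t)|\lesssim|Dh(t)|+t^{\delta-1}$ on $\mr_+$, and for $t-s\leq1$ integration gives
\[
|h(t)-h(s)|\lesssim(t-s)^{1/2}+t^\delta-s^\delta\leq2(t-s)^\delta.\qedhere
\]
\end{proof}

\begin{cor}\label{full_range}
For every $\al\in[-1/2,\infty)^d$ the estimates \eqref{est_d} hold with some $\delta=\delta(\al)>0$, and \eqref{hardy} holds for all $f\in H^1(\mr^d_+)$.
\end{cor}

\begin{proof}
If \eqref{est_1} holds with some $\delta$, then it holds with every smaller positive $\delta$, as one sees by using its first estimate when $\sqrt N|u-v|>1$. So Propositions~\ref{one_dim} and~\ref{remaining} provide a single $\delta>0$ that works for $\al_1,\ldots,\al_d$. The proofs of Corollary~\ref{multi_dim}, Proposition~\ref{prop_atoms} and Theorem~\ref{main_thm} apply without change with this $\delta$.
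\end{proof}

\section{$L^1$ result}\label{section_L1}

The estimates above also give \cite[Theorem~5.1]{Plewa1}. For its sharpness assertion we use the uniform boundedness principle, following Kanjin \cite{Kanjin2} and Plewa. We then integrate in $x$, which removes the need to study oscillating series.

\begin{thm}\label{L1_thm}
Let $\al\in[-1/2,\infty)^d$ and $\ve>0$. For all $f\in L^1(\mr^d_+)$,
$$\sum_{n\in\mn^d}\frac{|\langle f,\lfun\rangle|}{(|n|+1)^{3d/4+\ve}}\lesssim\|f\|_{L^1(\mr^d_+)}.$$
With $\ve=0$ the series diverges for some $f\in L^1(\mr^d_+)$.
\end{thm}

\begin{proof}
The first estimate in \eqref{est_d}, available by Corollary~\ref{full_range}, gives $S_N(f)\lesssim N^{d/4}\|f\|_{L^1(\mr^d_+)}$. Inserting this in \eqref{dyadic} with $E=3d/4+\ve$ proves the inequality.

Suppose now that the series with $\ve=0$ converges for every $f\in L^1(\mr^d_+)$. By the uniform boundedness principle its partial sums over $Q_N$ are at most $C\|f\|_{L^1(\mr^d_+)}$, with $C$ independent of $N$ and $f$. Take $f=|B|^{-1}\mathbf 1_B$ and let the ball $B$ shrink to a point $x\in[1,2]^d$. This gives $\sum_{n\in Q_N}(|n|+1)^{-3d/4}|\lfun(x)|\leq C$. Integrating in $x$ and letting $N\to\infty$, we obtain
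\begin{equation}\label{contra}
\sum_{n\in\mn^d}(|n|+1)^{-3d/4}\int_{[1,2]^d}|\lfun(x)|\,dx\leq C.
\end{equation}

In one dimension, Fej\'er's formula \cite[Theorem~8.22.1]{Szego} reads
$$\lfunk(u)=\sqrt{2/\pi}\,k^{-1/4}\cos\Big(2\sqrt k\,u-\frac{(2\al+1)\pi}{4}\Big)+O(k^{-3/4}),\qquad k\to\infty,$$
uniformly for $u\in[1,2]$. We have $|\cos|\geq\cos^2$, and the integral over $[1,2]$ of the square of this cosine tends to $1/2$. Therefore $\int_1^2|\lfunk(u)|\,du\gtrsim(k+1)^{-1/4}$ for large $k$, and hence for all $k$, each of these integrals being positive. It follows that the integral in \eqref{contra} is $\gtrsim(|n|+1)^{-d/4}$. This contradicts \eqref{contra}, since $\sum_{n\in\mn^d}(|n|+1)^{-d}=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ChenXiao} P. Chen, J. Xiao, \emph{Hardy's inequality for Hermite expansions revisited}, arXiv:2111.10619.

\bibitem{ColzaniTravaglini} L. Colzani, G. Travaglini, \emph{Hardy--Lorentz spaces and expansions in eigenfunctions of the Laplace--Beltrami operator on compact manifolds}, Colloq. Math. 58 (1990), 305--315.

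\bibitem{ImekrazOuhabaz} R. Imekraz, E. M. Ouhabaz, \emph{Bernstein inequalities via the heat semigroup}, arXiv:1910.01326.

\bibitem{Kanjin1} Y. Kanjin, \emph{Hardy's inequalities for Hermite and Laguerre expansions}, Bull. London Math. Soc. 29 (1997), 331--337.

\bibitem{Kanjin2} Y. Kanjin, \emph{Hardy's inequalities for Hermite and Laguerre expansions revisited}, J. Math. Soc. Japan 63 (2011), 753--767.

\bibitem{LiYuShi} Z. Li, Y. Yu, Y. Shi, \emph{The Hardy inequality for Hermite expansions}, J. Fourier Anal. Appl. 21 (2015), 267--280.

\bibitem{NowakStempak} A. Nowak, K. Stempak, \emph{Riesz transforms and conjugacy for Laguerre function expansions of Hermite type}, J. Funct. Anal. 244 (2007), 399--443.

\bibitem{Plewa1} P. Plewa, \emph{Hardy's inequality for Laguerre expansions of Hermite type}, J. Fourier Anal. Appl. 25 (2019); arXiv:1810.03859.

\bibitem{Plewa2} P. Plewa, \emph{On Hardy's inequality for Hermite expansions}, Taiwanese J. Math. 24 (2020); arXiv:1901.05663.

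\bibitem{Plewa3} P. Plewa, \emph{Sharp Hardy's type inequality for Laguerre expansions}, J. Math. Soc. Japan 74 (2022), 333--352.

\bibitem{Plewa4} P. Plewa, \emph{Sharp Hardy's inequality for orthogonal expansions in $H^p$ spaces}, J. Fourier Anal. Appl. 30 (2024); arXiv:2005.06940.

\bibitem{RadhaThangavelu} R. Radha, S. Thangavelu, \emph{Hardy's inequalities for Hermite and Laguerre expansions}, Proc. Amer. Math. Soc. 132 (2004), 3525--3536.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, Providence, 1975.

\end{thebibliography}

\end{document}
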